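\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\dmp}[1]{d_{\mathit{MP}}^{#1}}
\newcommand{\dtbr}{d_{\mathit{TBR}}}
\newcommand{\Oh}{\mathrm{O}}

\begin{document}

\title{A Constant-Factor Approximation and a Linear Kernel for\\
Bounded-State Parsimony Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $t$-state parsimony distance of two phylogenetic trees is the largest
difference between their parsimony scores on a character with $t$ states.
We prove that the tree bisection and reconnection distance of two binary trees
is at most 8 times their two-state parsimony distance.
The best previous bound lost a logarithmic factor.
For every $t \ge 2$, we obtain a quadratic-time 8-approximation algorithm and a
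kernel with $\Oh(k)$ leaves, where $k$ is the distance.
For every fixed $t$, this gives an exact algorithm with running time
$2^{\Oh(k)} + n^{\Oh(1)}$.
All three algorithmic results extend to multifurcating trees, with approximation
ratio 9.
\end{abstract}

\section{Introduction}

Different genes, and different reconstruction methods, often yield different
phylogenetic trees for the same set of taxa.
One way to measure the disagreement is to count the rearrangements that turn one
tree into the other, as the tree bisection and reconnection (TBR) distance
does~\cite{AS01}.
Another is to ask how strongly a single character can favour one tree over the
other.
The \emph{maximum parsimony distance}, introduced by Fischer and
Kelk~\cite{FK16} and by Moulton and Wu~\cite{MW15}, is the largest difference
between the parsimony scores of the two trees on any character.
The definition allows arbitrarily many states, but a nucleotide has four states
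and a presence--absence character has two.
This motivates the \emph{$t$-state distance} $\dmp{t}$, which considers only
characters with at most $t$ states.
We write $\dmp{\infty}$ for the unrestricted distance.

Both $\dmp{\infty}$ and $\dmp{2}$ are NP-hard to compute, even for binary
trees~\cite{KF17}, and both are lower bounds on the TBR distance
$\dtbr$~\cite{FK16,MW15}.
Kelk et al.~\cite{KFMW16} showed that shrinking common subtrees and common
chains preserves $\dmp{\infty}$.
Jones, Kelk, and Stougie~\cite{JKS21} proved that $\dtbr = \Oh(\dmp{\infty})$
and obtained a linear kernel and a constant-factor approximation for
$\dmp{\infty}$, with constants in the hundreds.
Their characters need a number of states that grows with the distance.
For bounded $t$, the best result we know of is by Deen et al.~\cite{DIJJMZ24},
who obtained a kernel of size $\Oh(k \log k)$, where $k = \dmp{t}$.
They find a set of ``leg-disjoint'' incompatible quartets whose size is within a
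logarithmic factor of $\dtbr$, and they convert it into a two-state character.
It remained open whether the logarithmic factor is necessary, and hence whether
$\dmp{t}$ has a linear kernel and a constant-factor approximation.

These algorithms require binary trees.
Inferred trees frequently have \emph{multifurcations}, vertices of degree greater
than three, and the parsimony distance is defined for such trees without change.
We know of no constant-factor approximation or kernel for multifurcating trees,
whether or not the number of states is bounded.

In this paper, we remove the logarithmic factor.
We prove that
\[
  \dmp{2} \le \dmp{t} \le \dtbr \le 8\,\dmp{2}
\]
for all binary trees and all $2 \le t \le \infty$, and that
$\dmp{t} \le 9\,\dmp{2}$ for arbitrary trees.
A two-state character that certifies these bounds can be found in $\Oh(n^2)$
time, where $n$ is the number of taxa.
As a consequence, $\dmp{t}$ has a kernel with at most $192k$ leaves for binary
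trees and at most $972k$ leaves in general.

Our starting point is the method that Whidden, Beiko, and Zeh~\cite{WBZ13}
developed for agreement forests of multifurcating trees.
They take a \emph{sibling group} of the first tree, merge the members that agree
with the second tree, and cut the second tree next to the remaining members.
Since at most one member can stay attached to taxa outside the group, these cuts
can be charged to the group as a whole.
We use such cuts to build a character.
Each subtree cut off next to a member of the group owes that member a path to one
of the subtree's leaves.
The group then receives one state, and the far ends of its paths receive the
other.
The difficulty is that these paths may be long and may block paths needed later.
We therefore postpone the choice of a path until a path of length at most three is
available in the reduced forest, and we show that this never blocks the next step.

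Section~\ref{sec:prelim} fixes the notation and relates parsimony scores to
agreement forests.
Section~\ref{sec:structure} proves the structural results on sibling groups, and
Section~\ref{sec:alg} derives the algorithms from them.
Section~\ref{sec:concl} lists open problems.
The proofs concerning the kernel are in the supplementary material.

\section{Preliminaries}
\label{sec:prelim}

An \emph{$X$-tree} is an unrooted tree without vertices of degree two whose
leaves are the elements of a set $X$ of \emph{taxa}.
We assume that $n = |X| \ge 3$.
The tree is \emph{binary} if every internal vertex has degree three.
For $Y \subseteq X$, the \emph{span} $T(Y)$ is the smallest subtree of $T$ that
contains $Y$, and $T|Y$ is obtained from $T(Y)$ by suppressing its vertices of
degree two.
Each edge of a tree divides the taxa into two sets, and this bipartition is a
\emph{split} of the tree.
A tree $T'$ \emph{resolves} $T$ if every split of $T$ is a split of $T'$ or,
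equivalently, if $T$ can be obtained from $T'$ by contracting edges.

For $2 \le t \le \infty$, a \emph{$t$-state character} is a map $f$ from $X$ to a
set of $t$ states.
An \emph{extension} of $f$ to $T$ assigns states also to the internal vertices.
A \emph{change} is an edge whose endpoints have different states, and the
\emph{parsimony score} $\ell_T(f)$ is the minimum number of changes of an
extension.
Suppressing a vertex of degree two does not affect the score.
For $X$-trees $T_1$ and $T_2$, let
\[
  g_t(T_1,T_2) = \max_f \bigl(\ell_{T_2}(f) - \ell_{T_1}(f)\bigr),
  \qquad
  \dmp{t}(T_1,T_2) = \max\bigl(g_t(T_1,T_2),\, g_t(T_2,T_1)\bigr),
\]
where $f$ ranges over all $t$-state characters.
Both quantities are nonnegative and nondecreasing in $t$.
We use the following standard facts.

\begin{observation}
\label{obs:basic}
\begin{enumerate}[label=(\roman*)]
\item If $T$ has $r$ edge-disjoint paths, each joining two taxa with different
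  states, then $\ell_T(f) \ge r$.
\item If $T'$ resolves $T$, then $\ell_{T'}(f) \le \ell_T(f)$.
\item An assignment of states to the vertices of a subtree of $T$ can be extended
  to all vertices of $T$ without additional changes.
\end{enumerate}
\end{observation}

An \emph{agreement forest} (AF) of $T_1$ and $T_2$ is a partition of $X$ into
\emph{blocks} such that $T_1|C = T_2|C$, for every block $C$, and the spans of the
blocks are vertex-disjoint in both trees.
Let $h(T_1,T_2)$ be the minimum number of blocks of an AF, minus one.
Allen and Steel~\cite{AS01} proved that $h = \dtbr$ for binary trees.

To bound $g_t(T_1,T_2)$, we may resolve the multifurcations of $T_1$, as is done
for both trees in~\cite{WBZ13}, but not those of $T_2$.
A \emph{one-sided AF} of the ordered pair $(T_1,T_2)$ is a partition of $X$ such
that
\begin{enumerate}[label=(F\arabic*)]
\item the spans of the blocks in $T_2$ are vertex-disjoint,
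\item the spans of the blocks in $T_1$ are edge-disjoint, and
\item $T_2|C$ resolves $T_1|C$, for every block $C$.
\end{enumerate}
Every AF is a one-sided AF.
The converse holds if $T_1$ is binary: two spans that share an internal vertex of
degree three also share an edge, and a binary tree has no resolution other than
itself.

\begin{lemma}
\label{lem:upper}
If $(T_1,T_2)$ has a one-sided AF with $r$ blocks, then $g_t(T_1,T_2) \le r-1$,
for all $t$.
\end{lemma}

\begin{proof}
By (F1), we can delete $r-1$ edges of $T_2$ so that each remaining component
contains the span of exactly one block.
Extend $f$ optimally on each span, and then to the rest of its component using
Observation~\ref{obs:basic}(iii).
This gives the first inequality in
\[
  \ell_{T_2}(f) - (r-1) \le \sum_C \ell_{T_2|C}(f)
  \le \sum_C \ell_{T_1|C}(f) \le \ell_{T_1}(f).
\]
The second follows from (F3) and Observation~\ref{obs:basic}(ii), and the third
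from (F2).
\end{proof}

One-sided AFs for the two orders of the trees can be combined.
The next lemma is proved in Section~\ref{sec:omitted}.

\begin{lemma}
\label{lem:combine}
If $(T_1,T_2)$ and $(T_2,T_1)$ have one-sided AFs with $r$ and $r'$ blocks,
respectively, then $h(T_1,T_2) \le (r-1) + (r'-1)$.
\end{lemma}

From here on, we root $T_1$ at an arbitrary internal vertex and write $X_v$ for
the set of taxa that descend from a vertex $v$ of $T_1$.

\section{The Structure of Sibling Groups}
\label{sec:structure}

Our algorithm dismantles $T_2$ while it moves upwards through $T_1$.
This section defines the operations it applies to $T_2$, bounds their cost, and
shows that they always permit progress.
It ends with the lemma that turns this progress into a character.

What remains of $T_2$ is a forest $F$ whose internal vertices have degree at least
three and whose leaves (vertices of degree at most one) are taxa.
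Each leaf is either \emph{active} or \emph{open}.
An active leaf $x$ carries a \emph{bag}, a set of taxa that contains $x$.
An open leaf carries no bag and is waiting for a partner.
We also keep a collection of \emph{finished} bags, which will become the blocks of
a one-sided AF, and a list of \emph{recorded pairs} of taxa, which will define the
character.
Initially, $F = T_2$ and every taxon $x$ is active with bag $\{x\}$.
For a component $K$ of $F$, let $X_K$ be the union of the bags of its active
leaves.
We maintain three invariants.
\begin{enumerate}[label=(I\arabic*)]
\item Every component has at least one active leaf and at most one open leaf.
\item The finished bags and the sets $X_K$ partition $X$, and their spans in $T_2$
  are vertex-disjoint.
  If an edge of $K$ has active leaves on both sides, then the unions of the bags on
  its two sides form a split of $T_2|X_K$.
\item The vertices of $F$ are vertices of $T_2$.
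  The paths in $T_2$ that join the endpoints of the edges of $F$, together with
  those that join the recorded pairs, are pairwise edge-disjoint.
\end{enumerate}

Fix a set $A$ of active leaves, the current \emph{sibling group}.
The active leaves not in $A$ are \emph{outer} leaves.
A \emph{branch} at an internal vertex $w$ of a component $K$ is a component of
$K - w$.
It is \emph{free} if all taxa in it are outer leaves.
A leaf $a \in A$ is \emph{ready} if its neighbour is an outer leaf or an internal
vertex with a free branch.
We use five operations.
After each of them, we repeatedly delete internal vertices of degree at most one
and suppress those of degree two.
A leaf that ceases to be active also leaves $A$.
\begin{description}
\item[Retire:] If $a \in A$ is an isolated vertex, finish its bag and delete $a$.
\item[Merge:] Let $L \subseteq A$ consist either of the two leaves of a component
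  that is a single edge, or of the neighbours in $A$ of an internal vertex that has
  at most one neighbour not in $A$.
  Give one member of $L$ the union of their bags and delete the others.
\item[Close:] If an open leaf $z$ is joined to an active leaf $b$ by a path with at
  most three edges, record the pair $(z,b)$ and finish the bag of $b$.
  Delete $z$, $b$, and the edges of the path.
\item[Open:] Given a ready leaf $a$, finish its bag and declare $a$ open.
  If the neighbour $w$ of $a$ is internal, choose a free branch at $w$, attached by
  an edge $wy$, and replace the edges $aw$ and $wy$ with the edge $ay$.
  Thus, $a$ and this branch become a new component.
\item[Discard:] Given $a \in A$ that is not isolated, finish its bag and delete $a$.
\end{description}
We call $F$ \emph{reduced} if none of Retire, Merge, and Close applies.
An Open or Discard operation is \emph{safe} if, afterwards, every open leaf still
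has an active leaf in its component.

To count the blocks, we give weight 1 to each finished bag, weight 1 to each
component without an open leaf, and weight 3 to each component with an open leaf.
Let $\Phi$ be the total weight.

\begin{lemma}
\label{lem:ops}
Retire, Merge, and Close preserve (I1)--(I3) and do not increase $\Phi$.
Safe Open and Discard operations preserve (I1)--(I3) and increase $\Phi$ by at most
$4$ and $1$, respectively.
\end{lemma}

\begin{proof}
The operations only delete edges, replace two adjacent edges with a single edge, or
replace a path with a recorded pair.
Each of these preserves (I3).

For (I2), first consider deleting an edge of $K$ with active leaves on both sides.
This divides $X_K$ along a split of $T_2|X_K$, so the two parts have disjoint spans
inside $T_2(X_K)$.
The bipartitions defined by the remaining edges are restrictions of splits and,
hence, are splits of the restricted trees.
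Deleting any other edge, attaching or removing an open leaf, and deleting or
suppressing internal vertices of small degree have no effect on (I2).
Every operation other than Merge consists of such steps and of finishing the bags
of isolated leaves.
A Merge does not alter $X_K$, and every edge that remains defines a bipartition
that some edge defined before.

Retire exchanges a component of weight 1 for a finished bag, and Merge leaves all
weights unchanged.
The path deleted by Close has at most two internal vertices.
Each has an edge off the path, and this edge leads to active leaves only.
Thus, Close replaces a component of weight 3 with one finished bag and at most two
components, which have active leaves and no open leaf.
Open produces one finished bag and one component of weight 3, which contains an
outer leaf.
What is left of the old component, if anything, keeps its weight.
Discard adds one finished bag and leaves the weight of the component unchanged.
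In the last two cases, safety ensures (I1).
\end{proof}

The next lemma finds one ready leaf.

\begin{lemma}
\label{lem:ready}
If Merge does not apply, then every component $K$ that contains a member of $A$ is
an isolated vertex, is a single edge between a member of $A$ and an open leaf, or
contains a ready leaf.
\end{lemma}

\begin{proof}
The claim is immediate if $K$ has no internal vertex.
Otherwise root $K$ at its open leaf, or at an internal vertex if it has no open
leaf.
Let $a$ be a deepest member of $A$ in $K$, and let $w$ be its parent.
Since Merge does not apply, $w$ has two neighbours not in $A$, and one of them is a
child $y$ of $w$.
The branch containing $y$ has no member of $A$, by the choice of $a$, and it has no
open leaf.
Thus, it is free.
\end{proof}

Opening a single leaf of a group would gain nothing.
Our main structural result is that leaves can always be opened two at a time.
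This is where we need Close to apply to paths with three edges.

\begin{theorem}
\label{thm:two}
Suppose $F$ is reduced and $|A| \ge 2$.
Then $A$ contains a ready leaf.
If we open any ready leaf and then apply Merge for as long as possible, $A$ again
contains a ready leaf.
Opening the first leaf is safe, and so is opening any ready leaf afterwards.
\end{theorem}

\begin{proof}
Since $F$ is reduced, Lemma~\ref{lem:ready} shows that every component with a member
of $A$ has a ready leaf and, hence, an outer leaf.
Let $a$ be the first leaf we open.

We begin with safety.
Consider a component that has an open leaf $z$ before $a$ is opened.
Root it at $z$, and let $u$ be the child of $z$.
Since Close does not apply, all vertices at depths 1, 2, and 3 are internal and have
at least two children each.
Every subtree rooted at depth 3 contains an outer leaf, as otherwise Merge would
apply at its deepest internal vertex.
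If $a$ belongs to this component, its parent has depth at least 3, and a free branch
at this parent lies below it.
Opening $a$ therefore removes leaves from only one subtree rooted at depth 3.
So, whether or not $a$ belongs to this component,
\begin{equation}
\label{eq:branches}
  \text{each of the two or more branches below $u$ still contains an outer leaf.}
\end{equation}
In particular, opening $a$ is safe.
Merges delete only members of $A$, so they preserve~\eqref{eq:branches}.
By~\eqref{eq:branches}, no member of $A$ is adjacent to $u$.
Hence, the second Open operation removes leaves from at most one branch below $u$,
and $z$ keeps an active leaf.
The new component that contains $a$ has no member of $A$ and is not affected.
Thus, the second Open operation is safe as well.

It remains to show that a second ready leaf exists.
Let $a' \in A \setminus \{a\}$.
We claim that, right after $a$ is opened, the component of $a'$ contains an outer
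leaf.
This is clear if $a'$ was not in the component $K$ of $a$, and it follows
from~\eqref{eq:branches} if $K$ had an open leaf.
Otherwise $K$ had no open leaf, and $a$ was opened using a free branch $B$ at an
internal vertex.
If all taxa of $K$ outside $B$ had been in $A$, then Merge would have applied at an
internal vertex outside $B$ that is farthest from $B$.
So one of these taxa is an outer leaf, and it stays in the component of $a'$.
This proves the claim.
After the merges, this component still contains a member of $A$ and an outer leaf.
By Lemma~\ref{lem:ready}, it has a ready leaf.
\end{proof}

Finally, we show how to turn pairs into a character.
The paths of a group with $2q$ pairs force $2q$ changes in $T_2$, but they can be
accommodated with $q$ changes in $T_1$.

\begin{lemma}
\label{lem:colour}
Let $v_1,\dots,v_s$ be internal vertices of $T_1$ other than the root.
For $1 \le i \le s$, let $P_i$ be a set of $2q_i$ pairs $(a,b)$ with
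$a \in X_{v_i}$ and $b \notin X_{v_i}$.
Suppose that the paths in $T_2$ joining all these pairs are edge-disjoint and that,
for $i < j$, no taxon of a pair in $P_j$ belongs to $X_{v_i}$.
Let $q = q_1 + \dots + q_s$.
Then we can find in $\Oh(sn)$ time a two-state character $f$ with
$\ell_{T_1}(f) \le q$ and $\ell_{T_2}(f) \ge 2q$.
\end{lemma}

\begin{proof}
No taxon occurs in two pairs because the paths are edge-disjoint.
Start by giving state $0$ to all vertices of $T_1$.
For $i = s, s-1, \dots, 1$, choose $\gamma \in \{0,1\}$ and make two modifications.
Give state $\gamma$ to $v_i$ and all its descendants, and give state $1-\gamma$ to the
second taxon $b$ of every pair in $P_i$.

After this step, no edge below $v_i$ is a change.
The only other edges affected are the parent edge of $v_i$ and the $2q_i$ edges
incident to the taxa $b$.
Each of these $2q_i+1$ edges has one endpoint whose state we did not touch, so it is
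a change for exactly one value of $\gamma$.
We can thus choose $\gamma$ so that the step adds at most
$\lfloor (2q_i+1)/2 \rfloor = q_i$ changes.

The step gives the two taxa of each pair in $P_i$ different states, and it does not
touch the taxa of the pairs in $P_j$, for $j > i$.
Let $f$ be the final assignment, restricted to $X$.
Then $\ell_{T_1}(f) \le q$, and $\ell_{T_2}(f) \ge 2q$ by
Observation~\ref{obs:basic}(i).
\end{proof}

\section{Parsimony Distance Algorithms}
\label{sec:alg}

We first present an algorithm that computes a character and a one-sided AF for the
ordered pair $(T_1,T_2)$.
The approximation algorithm runs it once for each order of the trees, and the bound
on the size of the kernel follows from its analysis.

The algorithm visits the internal vertices of $T_1$ in postorder.
During the visit to $v$, the sibling group $A$ is the set of active leaves in $X_v$.
A visit consists of the following steps.
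\begin{enumerate}[label=\arabic*.,ref=\arabic*]
\item \label{step:reduce} (Reduce) Apply Retire, Merge, and Close until $F$ is
  reduced.
\item \label{step:open} (Open two leaves) If $|A| \le 1$, go to
  Step~\ref{step:leave}.
  Otherwise open a ready leaf, apply Merge for as long as possible, open another
  ready leaf, and go back to Step~\ref{step:reduce}.
\item \label{step:leave} (Leave the group) If leaves were opened during this visit
  and $A$ is not empty, discard the only member of $A$.
  End the visit.
\end{enumerate}
When the visit to $v$ ends, $X_v$ contains at most one active leaf.
If any leaf was opened during the visit, $X_v$ contains none.

\begin{theorem}
\label{thm:main}
Given two $X$-trees $T_1$ and $T_2$, we can compute in $\Oh(n^2)$ time an integer
$q \ge 0$, a two-state character $f$ with $\ell_{T_2}(f) - \ell_{T_1}(f) \ge q$, and
a one-sided AF of $(T_1,T_2)$ with at most $9q+1$ blocks.
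If $T_1$ is binary, the number of blocks is at most $8q+1$.
\end{theorem}

\begin{proof}
We run the algorithm above and let $q$ be the number of times that
Step~\ref{step:open} opens two leaves.
By Theorem~\ref{thm:two}, these leaves exist and opening them is safe.
Step~\ref{step:leave} is applied to a reduced forest.
There, a component with an open leaf has more than one active leaf, so discarding one
is safe.
By Lemma~\ref{lem:ops}, (I1)--(I3) hold throughout.

Every operation decreases the number of active leaves, so there are at most $n$
operations.
An applicable operation can be found, or ruled out, in $\Oh(n)$ time by traversing
$F$.
Since there are fewer than $n$ visits, the total time is $\Oh(n^2)$.

During the visit to the root, there are no outer leaves and, hence, no ready leaves.
By Lemma~\ref{lem:ready}, Step~\ref{step:reduce} therefore leaves no active leaf, and
$F$ is empty by (I1).
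Thus, all bags are finished, and every leaf that was opened is the first taxon of a
recorded pair.
Lemma~\ref{lem:forest} below shows that the finished bags form a one-sided AF.
Their number is the final value of $\Phi$.

Initially, $\Phi = 1$.
The algorithm performs $2q$ Open operations and at most $q$ Discard operations, so
$\Phi \le 1 + 8q + q$ at the end, by Lemma~\ref{lem:ops}.
If $T_1$ is binary, each visit to a vertex other than the root starts with
$|A| \le 2$, because each child contributes at most one active leaf.
Opening two leaves then empties $A$, no leaf is discarded, and $\Phi \le 1 + 8q$.

It remains to construct $f$.
Let $v_1,\dots,v_s$ be the vertices during whose visits leaves were opened, in the
order of these visits.
None of them is the root.
Let $P_i$ be the set of recorded pairs $(a,b)$ such that $a$ was opened during the
visit to $v_i$.
Each $P_i$ has even size, and there are $2q$ pairs in total.
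For $(a,b) \in P_i$, we have $a \in X_{v_i}$.
Right after $a$ was opened, all active leaves in its component were outer leaves, and
no operation adds an active leaf to a component.
Hence, $b \notin X_{v_i}$.
For $j > i$, both taxa of a pair in $P_j$ were active at the start of the visit to
$v_j$, when $X_{v_i}$ no longer contained an active leaf.
The paths in $T_2$ that join the pairs are edge-disjoint by (I3).
Thus, Lemma~\ref{lem:colour} yields a character $f$ with
$\ell_{T_2}(f) - \ell_{T_1}(f) \ge 2q - q = q$.
\end{proof}

\begin{lemma}
\label{lem:forest}
When the algorithm ends, the finished bags form a one-sided AF of $(T_1,T_2)$.
\end{lemma}

\begin{proof}
By (I2), they partition $X$ and satisfy (F1).
Let $u$ be a vertex of $T_1$ other than the root.
Consider the moment when the visit to $u$ ends or, if $u$ is a leaf, the start of the
algorithm.
Up to this moment, bags have been merged only during visits to vertices $v$ such that
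$X_v$ is contained in $X_u$ or disjoint from it.
Hence, every bag is contained in $X_u$ or disjoint from it.
All bags in $X_u$ are finished, except possibly the bag $\beta$ of one active leaf $x$.

Now let $C$ be a final block whose span in $T_1$ contains the parent edge of $u$.
Then $C$ has taxa both inside and outside $X_u$.
Since finished bags never change, $x$ exists and $C \cap X_u = \beta$.
At most one block has this property, which proves (F2).

Let $K$ be the component of $x$ at the chosen moment.
Bags are merged only within a component and components never join, so
$C \subseteq X_K$.
By (I2), applied to the edge incident to $x$, the sets $\beta$ and
$X_K \setminus \beta$ form a split of $T_2|X_K$.
Thus, $C \cap X_u$ and $C \setminus X_u$ form a split of $T_2|C$.
Every split of $T_1|C$ arises in this way from some vertex $u$, which proves (F3).
\end{proof}

\begin{theorem}
\label{thm:approx}
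For all $X$-trees $T_1$ and $T_2$ and all $2 \le t \le \infty$,
\[
  \dmp{2} \le \dmp{t} \le 9\,\dmp{2}
  \qquad\text{and}\qquad
  \dmp{t} \le h \le 18\,\dmp{2}.
\]
If the trees are binary, then $\dmp{t} \le \dtbr \le 8\,\dmp{2}$.
Moreover, we can compute in $\Oh(n^2)$ time a two-state character $f$ with
$|\ell_{T_1}(f) - \ell_{T_2}(f)| \ge \dmp{t}/9$, for all $t$.
For binary trees, this difference is at least $\dmp{t}/8$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main} to $(T_1,T_2)$ and to $(T_2,T_1)$.
Let $q$ be the larger of the two integers obtained, and let $f$ be the corresponding
character.
Then $q \le |\ell_{T_1}(f) - \ell_{T_2}(f)| \le \dmp{2}$.
Lemma~\ref{lem:upper} gives $\dmp{t} \le 9q$ and $\dmp{t} \le h$, and
Lemma~\ref{lem:combine} gives $h \le 18q$.
For binary trees, both one-sided AFs are AFs with at most $8q+1$ blocks, so
$\dtbr = h \le 8q$.
\end{proof}

For binary trees, the two pairs $(a,b)$ and $(c,d)$ that stem from one execution of
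Step~\ref{step:open} form the quartet $ab|cd$ in $T_2$ and the quartet $ac|bd$ in
$T_1$.
Thus, the algorithm also finds at least $\dtbr/8$ incompatible quartets that are
pairwise leg-disjoint in the sense of~\cite{DIJJMZ24}.

The distance of two identical trees is zero.
For distinct trees, we have the following result, which is proved in
Section~\ref{sec:kernel}.

\begin{theorem}
\label{thm:kernel}
Let $T_1 \ne T_2$ be $X$-trees, let $2 \le t \le \infty$, and let
$k = \dmp{t}(T_1,T_2)$.
We can compute in polynomial time a set $Y \subseteq X$ such that
$\dmp{t}(T_1|Y,T_2|Y) = k$ and $|Y| \le 972k$.
If the trees are binary, then $|Y| \le 192k$.
For every fixed $t$, including $t = \infty$, the distance $k$ can be computed in
$2^{\Oh(k)} + n^{\Oh(1)}$ time.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

Two states suffice to capture the parsimony distance of any two trees, and the size of
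their smallest agreement forest, up to a constant factor.
This gives a constant-factor approximation and a linear kernel for every bound on the
number of states.

The best constant $c$ such that $\dtbr \le c\,\dmp{2}$ for all binary trees remains to
be determined.
We proved $c \le 8$.
On the other hand, a two-state character has score at most $n/2$, while $\dtbr$ can be
as large as $n - \Oh(\sqrt{n})$~\cite{DGH11}, so $c \ge 2$.
Our kernels are too large to make the exact algorithm practical, and a bounded search
over sibling groups may do better.
Finally, for finite $t$, the base of our exponential running time depends on $t$.
We do not know whether this dependence can be avoided.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Omitted Proofs}
\label{sec:omitted}

\subsection{Lemma~\ref{lem:combine}}

Let $\mathcal{P}$ and $\mathcal{Q}$ be the one-sided AFs of $(T_1,T_2)$ and
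$(T_2,T_1)$, respectively.
We show that the nonempty sets $P \cap Q$, with $P \in \mathcal{P}$ and
$Q \in \mathcal{Q}$, form an AF with at most $r + r' - 1$ blocks.

By (F1) for $\mathcal{Q}$, there is a set of $r'-1$ edges of $T_1$ whose deletion
divides $X$ into the blocks of $\mathcal{Q}$.
By (F2) for $\mathcal{P}$, each of these edges lies in at most one span $T_1(P)$.
A span that contains $j$ of them is divided into at most $j+1$ parts.
This gives the bound on the number of blocks.

For $C = P \cap Q$, (F3) shows that $T_1|C$ and $T_2|C$ resolve each other, so they are
equal.
Two new blocks in different blocks of $\mathcal{P}$ have disjoint spans in $T_2$, by
(F1).
Two new blocks in the same block $P$ are separated by an edge of $T_1$ and, hence, by a
split of $T_1|P$.
By (F3), this is also a split of $T_2|P$, so their spans in $T_2$ are disjoint as well.
The argument for $T_1$ is symmetric. \qed

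\section{A Linear Kernel}
\label{sec:kernel}

We use two reduction rules.
For binary trees, they are versions of the subtree and chain reductions
of~\cite{AS01}, which were applied to parsimony distances in~\cite{KFMW16,DIJJMZ24}.
We prove them in the form needed for multifurcating trees.
Deleting taxa means restricting both trees to the remaining taxa.
\begin{description}
\item[Sibling reduction:] Let $L$ be a set of at least two taxa that have a common
  neighbour $w_1$ in $T_1$ and a common neighbour $w_2$ in $T_2$.
  If $|L| > \deg(w_i) - |L|$, for both $i \in \{1,2\}$, delete one member of $L$.
\item[Chain reduction:] Let $L_1,\dots,L_5$ be nonempty sets of taxa.
  Suppose that each of the two trees has a path $s,w_1,\dots,w_5,s'$ such that, for
  every $j$, the neighbours of $w_j$ off the path are exactly the taxa in $L_j$.
  Delete $L_3$.
\end{description}

\begin{lemma}
\label{lem:rules}
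Both rules preserve $\dmp{t}$, for all $t$.
\end{lemma}

\begin{proof}
The rules are symmetric in the two trees, so it suffices to consider $g_t(T_1,T_2)$.
Let $T_1'$ and $T_2'$ be the trees after the reduction.
Given a character $f'$ on the remaining taxa, take an optimal extension to $T_1'$ and
extend it to $T_1$ using Observation~\ref{obs:basic}(iii).
The resulting character $f$ on $X$ satisfies $\ell_{T_1}(f) \le \ell_{T_1'}(f')$ and
$\ell_{T_2}(f) \ge \ell_{T_2'}(f')$.
Hence, $g_t(T_1',T_2') \le g_t(T_1,T_2)$.

Conversely, let $f$ be a character on $X$, and let $\varphi$ be an optimal extension to
$T_1$.
It suffices to find a character $f'$ and a number $\Delta$ such that
\begin{equation}
\label{eq:delta}
  \ell_{T_1'}(f') \le \ell_{T_1}(f) - \Delta
  \qquad\text{and}\qquad
  \ell_{T_2'}(f') \ge \ell_{T_2}(f) - \Delta.
\end{equation}

For the sibling reduction, we leave $w_1$ and $w_2$ unsuppressed, which does not affect
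any score.
Let $\alpha = \varphi(w_1)$, and let $\Delta$ be the number of taxa in $L$ whose state is
not $\alpha$.
Define $f'$ by giving state $\alpha$ to the $|L|-1$ remaining members of $L$ and keeping
all other states.
Then $\varphi$ proves the first inequality in~\eqref{eq:delta}.
In $T_2'$, the vertex $w_2$ has at most $|L|-1$ neighbours outside $L$, so some optimal
extension of $f'$ gives it state $\alpha$.
Restoring $L$ with its original states adds $\Delta$ changes to this extension, which
proves the second inequality.

For the chain reduction, let $\alpha = \varphi(s)$ and $\beta = \varphi(s')$, where $s$
and $s'$ are the ends of the path in $T_1$.
Define $f'$ by giving state $\alpha$ to $L_1 \cup L_2$, giving state $\beta$ to
$L_4 \cup L_5$, and keeping all other states.
Let $c(\sigma,\tau)$ be the minimum number of changes on the edges incident to
$w_1,\dots,w_5$ when $s$ and $s'$ have states $\sigma$ and $\tau$ and the sets $L_j$ have
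the states given by $f$.
Define $c'(\sigma,\tau)$ in the same way for the shortened chain and $f'$.
These two functions are the same in both trees.
Writing $[\,\cdot\,]$ for the indicator of a condition, we have
\begin{align*}
  c(\sigma,\tau) &\le c(\alpha,\beta) + [\sigma \ne \alpha] + [\tau \ne \beta],\\
  c'(\alpha,\beta) &\le [\alpha \ne \beta],\\
  c'(\sigma,\tau) &\ge [\alpha \ne \beta] + [\sigma \ne \alpha] + [\tau \ne \beta].
\end{align*}
The first inequality holds because $s$ and $s'$ are each incident to only one of the
edges counted.
For the second, give every vertex $w_j$ the state of $L_j$.
For the third, use three edge-disjoint paths: from $s$ to $L_1$, from $L_2$ to $L_4$, and
from $L_5$ to $s'$.
Set $\Delta = c(\alpha,\beta) - c'(\alpha,\beta)$.
Then $\varphi$ proves the first inequality in~\eqref{eq:delta}.
The three inequalities above give $c'(\sigma,\tau) \ge c(\sigma,\tau) - \Delta$, for all
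$\sigma$ and $\tau$, which proves the second.
\end{proof}

The following count adapts the usual analysis of TBR kernels~\cite{AS01,KL19}.

\begin{lemma}
\label{lem:size}
If neither rule applies and $h = h(T_1,T_2) \ge 1$, then $n \le 54h - 30$.
If the trees are binary, then $n \le 24h - 12$.
\end{lemma}

\begin{proof}
Fix an AF with $h+1$ blocks.
A \emph{mark} of a block $C$ is an edge of $T_i$ with exactly one endpoint in $T_i(C)$,
for $i = 1$ or $i = 2$.
Let $\delta_C$ be the number of marks of $C$.
Each tree contributes at least one, so $\delta_C \ge 2$.
Contracting all spans in $T_i$ gives a tree with $h+1$ contracted vertices in which every
other vertex has degree at least three.
The degrees of the contracted vertices therefore sum to at most $2h$.
Hence, $\sum_C \delta_C \le 4h$, and it suffices to prove that
\begin{equation}
\label{eq:block}
  |C| \le 21\delta_C - 30 \quad\text{in general,}
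  \qquad
  |C| \le 9\delta_C - 12 \quad\text{for binary trees.}
\end{equation}

This is clear if $|C| = 1$, so assume that $|C| \ge 2$ and write $\delta = \delta_C$.
Construct a tree $U$ from $T_1|C = T_2|C$ as follows.
Subdivide each edge once for every suppressed vertex of $T_1(C)$ or $T_2(C)$ on it.
Then attach each mark, as a new leaf, to the vertex that corresponds to its endpoint in
the span.
Every subdividing vertex receives a mark.
Thus, an edge of $T_1|C$ that is not subdivided is an edge of both $T_1$ and $T_2$, and an
internal vertex without a mark has the same degree in $U$, $T_1$, and $T_2$.
Let $S$ be the subtree of $U$ spanned by the marks.

Every internal vertex of $U$ belongs to $S$.
Otherwise one that is farthest from $S$ would have, in both trees, at least two taxa as
neighbours and exactly one other neighbour, and the sibling reduction would apply.
So every taxon in $C$ is adjacent to an internal vertex $w$ of $S$.

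Each such vertex $w$ is adjacent to at most $\deg_S(w)$ taxa.
Indeed, a subdividing vertex is adjacent to at most two.
Any other vertex $w$ has, in each of $T_1$ and $T_2$, at most $\deg_S(w)$ neighbours
besides the taxa adjacent to it in $U$.
The bound then holds because the sibling reduction does not apply.

Since $S$ has $\delta$ leaves, it consists of at most $2\delta-3$ maximal paths whose
interior vertices have degree two in $S$.
The degrees of its vertices of degree at least three sum to at most $3\delta - 6$.
At most $\delta$ vertices of degree two are adjacent to a mark.
On each maximal path, the other vertices of degree two are consecutive, and there are at
most four of them because five would allow a chain reduction.
Thus, $S$ has at most $4(2\delta-3) + \delta = 9\delta - 12$ vertices of degree two, and
\[
  |C| \le 2(9\delta - 12) + (3\delta - 6) = 21\delta - 30.
\]
If $T_1$ and $T_2$ are binary, then so is $U$.
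In this case, a vertex of degree two in $S$ is adjacent to one taxon, and a vertex of
degree three is adjacent to none.
This proves~\eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Apply the two rules for as long as possible, and let $Y$ be the set of remaining taxa.
Each application deletes a taxon and can be found in polynomial time.
By Lemma~\ref{lem:rules}, the distance is still $k$.
Since $T_1 \ne T_2$, Theorem~\ref{thm:approx} gives $k \ge 1$.
Applied to the reduced trees, the same theorem gives $1 \le h \le 18k$, and $h \le 8k$ for
binary trees.
The bounds on $|Y|$ now follow from Lemma~\ref{lem:size}.

For finite $t$, we compute $k$ by evaluating all $t^{|Y|}$ characters on the reduced
trees, each in polynomial time.
For $t = \infty$, take any character and an optimal extension to $T_1|Y$.
Delete the edges that are changes, and give the taxa of each resulting component their own
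state.
This does not increase the score on $T_1|Y$.
It does not decrease the score on $T_2|Y$ either, because the old state of a taxon is a
function of its new state.
It therefore suffices to evaluate one character for each set of edges of $T_1|Y$ and,
symmetrically, of $T_2|Y$.
In both cases, there are $2^{\Oh(k)}$ characters to evaluate.
\end{proof}

\end{document}
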